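# Accuracy of the Airy line ensemble limit for the extreme eigenvalue paths of Dyson Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The top eigenvalue paths of an $n\times n$ Hermitian Ornstein–Uhlenbeck process converge to the Airy line ensemble. We determine the accuracy of this limit. For any fixed number of paths on any compact time interval, the total variation distance is asymptotic to a positive multiple of $n^{-2/3}$, and the law of the paths has a complete expansion in powers of $n^{-2/3}$.

The same order of accuracy holds for the one-point distributions of the KPZ fixed point, uniformly over initial data below a parabola. The approximating model is Brownian last passage percolation after a log transform of time. Without the transform, the error has order $n^{-1/3}$.

## 1. Introduction

The Airy line ensemble [6, 24] describes the edge of many models in random matrix theory and random growth. Quantities of interest often depend on a whole path of the ensemble. Examples are the position of its maximum and the height of an interface grown from a given initial profile. How large an error is made when the limit replaces the finite model?

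We study this question for the model from which the directed landscape was constructed [9]. Let $X(t)$ be the stationary $n\times n$ Hermitian Ornstein–Uhlenbeck process with $E X_{ab}(t)\overline{X_{ab}(t')}=e^{-|t-t'|}$. Let $\lambda_1(t)>\dots>\lambda_n(t)$ be its eigenvalues, and set

$$
\omega=n^{-1/3},\qquad \varepsilon=\tfrac14 n^{-2/3},\qquad
\mathcal A^n_i(t)=n^{1/6}\big(\lambda_i(\omega t)-2\sqrt n\big). \tag{1}
$$

As $n\to\infty$, the finite-dimensional distributions of $\mathcal A^n$ converge to those of the stationary Airy line ensemble $\mathcal A$; see [6] and the references there.

At a single time the accuracy is well understood. El Karoui [14], Johnstone and Ma [16] and Ma [21] obtained Tracy–Widom approximations with error of order $n^{-2/3}$. Higher corrections appear in [1, 5, 19]. Ferrari and Frings [15] found the same order, after a shift, for growth models with step or flat initial data.

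Less is known for paths. The estimates in [4, 8] compare them with Brownian motion, not with their limit. Landon [17] and Dauvergne and Virág [10] constructed couplings in which the finite model approaches the limit in the uniform norm. Convergence to the KPZ fixed point from general initial data was proved, without a rate, in [22]. To our knowledge, the optimal rate has remained open both for the line ensemble and for general initial data, and no rate in total variation was known.

In this paper we find the optimal rate in both problems. The approach is that of Ma [21]. One writes the finite and limiting laws as determinants, and chooses the centering and, if needed, a log transform so that the first-order kernel error cancels. The kernel estimate is then passed through a Lipschitz inequality whose constant involves only the limit.

Two further steps make this work on path space. We express the *density* of the top paths as a Fredholm determinant. We then show that the Lipschitz constant for paths at depth $M$ is at most $\exp(CM^{5/2})$, while such paths have probability at most $C\exp(-cM^3)$.

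Several ingredients are borrowed. Determinants for barrier probabilities come from [2, 7, 23], and their expression through hitting times from [22, 25]. Our density formula is a path analogue of the Janossy densities in [3]. Recovering a correlation kernel from the propagator by a contour integral is standard for trapped fermions [11].

Section 2 states the results and their applications. Sections 3 and 4 prove the two theorems. Section 5 establishes the kernel asymptotics used in both proofs, and the Appendix contains a tail estimate.

## 2. Main results and their applications

### 2.1. Main theorems

Fix $k\ge1$ and $T>0$. Let $\mathbb P_n$ and $\mathbb P$ be the laws on $C([0,T])^k$ of the top $k$ paths of $\mathcal A^n$ and $\mathcal A$. By stationarity, the position of the interval does not matter. Write $|\nu|$ for the total variation norm of a signed measure, so that $d_{\rm TV}(\mathbb P_n,\mathbb P)=\frac12|\mathbb P_n-\mathbb P|$.

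**Theorem 1.** *There are finite signed measures $\nu_1,\nu_2,\dots$ on $C([0,T])^k$ such that, for every $J\ge0$ and all large $n$,*

$$
\Big|\mathbb P_n-\mathbb P-\sum_{j=1}^J\varepsilon^j\nu_j\Big|\le C(k,T,J)\,\varepsilon^{J+1}.
$$

*Moreover $\nu_1\ne0$. In particular,*

$$
d_{\rm TV}(\mathbb P_n,\mathbb P)=\tfrac18|\nu_1|\,n^{-2/3}+O(n^{-4/3}).
$$

The second theorem concerns the whole time axis. For an upper semicontinuous $h_0:\mathbb R\to[-\infty,\infty)$, put

$$
\mathfrak h_n=\sup_y\{\mathcal A^n_1(y)-y^2+h_0(y)\},\qquad
\mathfrak h=\sup_y\{\mathcal A_1(y)-y^2+h_0(y)\}.
$$

The variable $\mathfrak h$ has the law of the KPZ fixed point at time $1$ and position $0$, started from $h_0$ [9, 22].

**Theorem 2.** *There is an absolute constant $n_0$ such that, for every $s_0\in\mathbb R$, all $n\ge n_0$, all $s\ge s_0$ and all $h_0$ with $h_0(y)\le y^2/2$,*

$$
|P\{\mathfrak h_n\le s\}-P\{\mathfrak h\le s\}|\le C(s_0)\,n^{-2/3}e^{-s}.
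$$

*The constant does not depend on $h_0$. The order $n^{-2/3}$ is attained by the narrow wedge.*

After a constant is subtracted, every profile with a linear upper bound satisfies the hypothesis. No modulus of continuity is required.

### 2.2. Related settings

**Functionals and couplings.** By Theorem 1, the two ensembles can be coupled so that their top $k$ paths are *identical* on $[0,T]$ with probability $1-O(n^{-2/3})$. Every measurable statistic of these paths therefore has error $O(n^{-2/3})$, with one constant for all statistics. This includes gaps, occupation times, last passage values across the paths, and the location of a maximum.

**Brownian last passage percolation.** For independent standard Brownian motions $W_1,\dots,W_n$, let

$$
L_n(r)=\max_{-r=r_0\le r_1\le\dots\le r_n=0}\ \sum_{i=1}^n\big(W_i(r_i)-W_i(r_{i-1})\big).
$$

As a process, $L_n$ has the law of the top eigenvalue of Hermitian Brownian motion; see [6, 9]. That motion can be written as $\sqrt r\,X(\frac12\log r)$. Hence, as processes in $y$,

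$$
L_n(e^{2\omega y})\overset{d}{=}e^{\omega y}\big(2\sqrt n+n^{-1/6}\mathcal A_1^n(y)\big). \tag{2}
$$

Given an upper semicontinuous initial profile $f$ and a level $b$, define

$$
g(y)=n^{1/6}\big\{e^{-\omega y}\big(b-f(e^{2\omega y})\big)-2\sqrt n\big\}.
$$

Then $P\{\sup_{r>0}(f(r)+L_n(r))\le b\}=P\{\mathcal A^n_1\le g\}$. If $g(y)\ge s+y^2/2$, Theorem 2 with $h_0=y^2+s-g$ approximates this probability to order $n^{-2/3}$.

### 2.3. Discussion

**Log transform.** The usual scaling of $L_n$ is linear in time. By (2), for fixed $y$,

$$
n^{1/6}\big\{L_n(1+2\omega y)-2\sqrt n(1+\omega y)\big\}\overset d=
(1+\omega y+O(\omega^2))\,\mathcal A^n_1(0)-y^2+\omega y^3+O(\omega^2).
$$

For $y\neq0$, even this one-point law is at distance of order $n^{-1/3}$ from its limit. The logarithmic clock removes the error for all functionals at once.

**Scope.** In Theorem 1, $k$ and $T$ are fixed. Theorem 2 concerns one space-time point. We do not treat real matrices, lattice models or the Airy sheet.

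## 3. The top eigenvalue paths

This section proves Theorem 1. Constants $C,c>0$ may depend on $k,T,J$ and may change from line to line. They do not depend on $n$, the paths, or the depth $M\ge1$. We always take $n$ large.

### 3.1. Determinantal laws

Let

$$
V(x)=x+\varepsilon x^2=\varepsilon(x+2\omega^{-2})^2-\omega^{-2},\qquad H=-\frac{d^2}{dx^2}+V .
$$

The orthonormal eigenfunctions $\phi_j$ of $H$ are rescaled Hermite functions, with eigenvalues

$$
E_j=\omega\big(j+\tfrac12-n\big),\qquad j\ge0. \tag{3}
$$

Thus the centering in (1) puts $0$ halfway between $E_{n-1}$ and $E_n$. This is the counterpart of the half-integer shifts in [21]. For $t\ge0$, write

$$
\hat\phi_j(t,u)=e^{tE_j}\phi_j(u),\qquad K_n(t;u,v)=\sum_{j<n}\hat\phi_j(t,u)\phi_j(v).
$$

Let $B$ be Brownian motion with variance $2t$, and let $\mathbb W$ be its law on $[0,T]$ with starting point distributed by Lebesgue measure. Put $\Phi(x)=\det[\phi_{j-1}(x_i)]_{i,j\le n}$.

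By Dyson's equation [13], $\mathcal A^n$ is the stationary diffusion on $\{x_1>\dots>x_n\}$ with generator $\Delta+2\nabla\log|\Phi|\cdot\nabla$. Equivalently, its law on $[0,T]$ has the following density with respect to $\mathbb W^{\otimes n}$:

$$
\mathbf 1\{\gamma_1>\dots>\gamma_n\}\,\Phi(\gamma(0))\,\Phi(\gamma(T))\,
\exp\Big(T\sum_{j<n}E_j-\sum_{i}\int_0^TV(\gamma_i)\Big). \tag{4}
$$

For a lower semicontinuous barrier $g:[0,T]\to(-\infty,\infty]$, let

$$
\tau=\inf\{t\ge0:B_t\ge g(t)\},\qquad Q_\tau=\int_0^\tau B_t^2\,dt.
$$

Let $\Theta(x,y)$ be the kernel of the map $\varphi\mapsto E_x[e^{-\int_0^TV(B)}\varphi(B_T);\tau>T]$. Define a measure $U_x^\varepsilon$ on $[0,\infty)\times\mathbb R$ by

$$
U^\varepsilon_x(F)=E_x\big[e^{-\int_0^\tau B-\varepsilon Q_\tau}F(\tau,B_\tau);\ \tau\le T\big].
$$

The Feynman–Kac formula and the strong Markov property give

$$
e^{TE_j}\,\Theta\phi_j(x)=\phi_j(x)-U^\varepsilon_x(\hat\phi_j). \tag{5}
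$$

For a kernel $A$ defined at every point of $\mathcal X\times\mathcal X$, denote its Fredholm series by

$$
D(A)=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{\mathcal X^r}\det[A(\xi_i,\xi_j)]_{i,j\le r}\,d\xi .
$$

Now fix paths $\gamma_1>\dots>\gamma_k$, take $g=\gamma_k$, and let $\alpha\in\mathbb C^k$. Let $\mathcal X$ be the disjoint union of $\mathbb R$ and $k$ unit intervals $I_1,\dots,I_k$. To each $\xi\in\mathcal X$ attach a point and a measure:

$$
(y_\xi,m_\xi)=
\begin{cases}
(x,\ U^\varepsilon_x), & \xi=x\in\mathbb R,\\
(\gamma_l(0),\ -\alpha_l\,\delta_{(T,\gamma_l(T))}), & \xi\in I_l .
\end{cases}
$$

Set

$$
A_n(\xi,\xi')=\int K_n(t;u,y_{\xi'})\,m_\xi(dt,du). \tag{6}
$$

Our reference measure is

$$
\mu(d\gamma)=\mathbf 1\{\gamma_1>\dots>\gamma_k\}\,e^{-\sum_l\int_0^T\gamma_l}\,\mathbb W^{\otimes k}(d\gamma).
$$

**Lemma 1.** *The density of $\mathbb P_n$ with respect to $\mu$ is*

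$$
\rho_n(\gamma)=e^{-\varepsilon\sum_l\int_0^T\gamma_l^2}\ [\alpha_1\cdots\alpha_k]\,D(A_n), \tag{7}
$$

*where the bracket extracts the coefficient of $\alpha_1\cdots\alpha_k$.*

**Proof.** Integrate the lower $n-k$ paths out of (4). They must stay ordered and below $\gamma_k$. By the Karlin–McGregor formula, their total weight between ordered endpoints $x,y\in\mathbb R^{n-k}$ is $\det[\Theta(x_i,y_j)]$. It remains to evaluate

$$
e^{T\sum_{j<n} E_j}\iint_{x,y\ \rm ordered}\Phi(\gamma(0),x)\,\Phi(\gamma(T),y)\det[\Theta(x_i,y_j)]\,dx\,dy. \tag{8}
$$

Let $\Pi=\Theta(x,y)\,dx\,dy+\sum_l\alpha_l\,\delta_{(\gamma_l(0),\gamma_l(T))}$, and put $N_{ij}=e^{TE_j}\int\phi_i(x)\phi_j(y)\,d\Pi$ for $0\le i,j<n$. Andréief's identity gives

$$
\det N=\frac{e^{T\sum_{j<n} E_j}}{n!}\int\Phi(x)\Phi(y)\prod_{i=1}^n\Pi(dx_i,dy_i).
$$

By the antisymmetry of $\Phi$, the coefficient of $\alpha_1\cdots\alpha_k$ in this expression is (8). On the other hand, (5) shows that

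$$
N_{ij}=\delta_{ij}-\int_{\mathcal X}\phi_i(y_\xi)\,m_\xi(\hat\phi_j)\,d\xi.
$$

The identity $\det(I-PQ)=\det(I-QP)$ turns $\det N$ into $D(A_n)$. ∎

### 3.2. Generalized Fredholm determinants

Let $\pi^+,\pi^-$ be positive weights on a nonatomic space $\mathcal X$, with $Z=\int\pi^+\pi^-<\infty$. Define

$$
\|A\|=Z\,\sup_{\xi,\xi'}\frac{|A(\xi,\xi')|}{\pi^+(\xi)\pi^-(\xi')}.
$$

By Hadamard's inequality, the $r$th term of $D(A)$ is at most $r^{r/2}\|A\|^r/r!$. So $D$ is an entire function of $A$, and multilinearity gives

$$
|D(A)-D(A')|\le C(R)\,\|A-A'\|\qquad\text{if }\|A\|,\|A'\|\le R. \tag{9}
$$

This suffices for Theorem 2. For Theorem 1 we need a much smaller constant when $R$ is large. As in [21, Proposition 1], it will depend only on the limiting kernel.

We say that $F$ has rank at most $r$ if $F(\xi,\xi')=\sum_{i\le r}f_i(\xi)g_i(\xi')$ everywhere, with $f_i/\pi^+$ and $g_i/\pi^-$ bounded.

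**Proposition 1.** *Suppose that $\|A^0-F\|\le1/8$, where $F$ has rank at most $r$. Put $\Gamma=2(1+2\|F\|)^r$. Then $|D(A)|\le\Gamma$ whenever $\|A-A^0\|\le3/8$. Moreover,*

$$
|D(A)-D(A')|\le8\Gamma\,\|A-A'\|\qquad\text{if }\|A-A^0\|,\ \|A'-A^0\|\le1/4 .
$$

**Proof.** Conjugate all kernels by $(\pi^-/\pi^+)^{1/2}$, which leaves $D$ unchanged. The Hilbert–Schmidt norm of $A$ and $|\int A(\xi,\xi)d\xi|$ are then at most $\|A\|$.

We use the following facts from [26, Chapter 9]:

$$
D(A)={\det}_2(I-A)\,e^{-\int A(\xi,\xi)d\xi},\qquad |{\det}_2(I-A)|\le e^{\|A\|_{\rm HS}^2/2},
$$

$$
{\det}_2\big((I-A)(I-A')\big)={\det}_2(I-A)\,{\det}_2(I-A')\,e^{-\operatorname{tr}AA'}.
$$

Let $S=A-F$, so that $\|S\|\le1/2$, and let $F'=(I-S)^{-1}F$. Then $I-A=(I-S)(I-F')$ and $\operatorname{tr}F'-\operatorname{tr}SF'=\int F(\xi,\xi)d\xi$. It follows that

$$
D(A)=D(S)\det(I-F').
$$

The first factor is at most $e^{5/8}<2$ in modulus. The operator $F'$ has rank at most $r$ and operator norm at most $2\|F\|$. This proves the first claim. The second follows from Cauchy's estimate on discs of radius $1/8$. ∎

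### 3.3. Hermite asymptotics and operator bounds

We use three weights on $\mathbb R$:

$$
w(x)=e^{-3x+|x|},\qquad p^-(x)=\max(1,e^{-4x}),\qquad p^+(x)=e^{-|x|/2}/p^-(x).
$$

Both $w$ and $p^+$ are bounded by $p^-$. The next result is proved in Section 5.

**Proposition 2.** *There are kernels $K^{[j]}$, independent of $n$, such that for every $J\ge0$, all $t\ge0$ and all $u,v\in\mathbb R$,*

$$
|K^{[J]}(t;u,v)|+\varepsilon^{-J-1}\Big|K_n-\sum_{j\le J}\varepsilon^jK^{[j]}\Big|(t;u,v)\le C(1+t)^Cw(u)w(v). \tag{10}
$$

*Here $C$ depends only on $J$. The kernel $K^{[0]}$ is entire in $v$, and for real $\eta$,*

$$
|K^{[0]}(t;u,v+i\eta)|\le Ce^{-3(u+v)+\eta^2}. \tag{11}
$$

The hitting measures are controlled without any regularity of the barrier.

**Lemma 2.** *For every $a\ge0$,*

$$
E_x\big[e^{-\int_0^\tau B}(1+\tau)^a(1+Q_\tau)^a\,w(B_\tau);\ \tau\le T\big]\le\Lambda\,p^+(x),
$$

*where $\Lambda$ can be chosen as follows.*

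1. *If $g\ge-M$, then $\Lambda=e^{C(a,T)M}$.*
2. *If $g(t)\ge s+t^2/2$ with $s\ge s_0$, then $\Lambda=C(a,s_0)e^{-s}$, for every $T$.*

**Proof.** For real $\theta$, the process

$$
\exp\Big(-\int_0^tB+(t+\theta)B_t-\tfrac13(t+\theta)^3\Big)
$$

is a martingale. Tilting by it gives $B$ the drift $2(t+\theta)$.

Put $Q=\int_0^\infty e^{-t}B_t^2\,dt$. Then $(1+\tau)(1+Q_\tau)\le e^{2\tau}(1+Q)$, and the tilted expectation of $(1+Q)^a$ is at most $C(1+|x|)^{2a}$. Since $B_\tau\ge g(\tau)$, the quantity in the lemma is at most

$$
Ce^{\theta x}(1+|x|)^{2a}\sup_{t\le T,\ b\ge g(t)}w(b)\exp\big\{2at-(t+\theta)b+\tfrac13(t+\theta)^3\big\}.
$$

Take $\theta=-1$ for $x\ge0$ and $\theta=6$ for $x<0$. The factor in front of the supremum is then at most $Cp^+(x)$.

The logarithm of the expression under the supremum has slope at most $-1$ in $b$. In case 1, evaluating at $b=-M$ gives $e^{CM}$. In case 2, comparison with $b=s_0+t^2/2$ gives the bound

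$$
e^{-(s-s_0)}\sup_{t\ge0}\exp\{-t^3/6+C(a,s_0)(1+t^2)\}.
$$

This is at most a constant times $e^{-s}$. ∎

Finally, we need a lower tail bound, which is proved in the Appendix.

**Lemma 3.** *For $1\le M\le\log n$,*

$$
P\{\min_{[0,T]}\mathcal A^n_k<-M\}\le Ce^{-cM^3}.
$$

### 3.4. Expansion above a fixed depth

Let $\Omega_M=\{\gamma:\min\gamma_k\ge-M\}$.

**Proposition 3.** *There are functions $\rho^{[j]}$, independent of $n$ and $M$ and $\mu$-integrable on every $\Omega_M$, with the following property. For every $J$ there is $C$ such that*

$$
\int_{\Omega_M}\Big|\rho_n-\sum_{j\le J}\varepsilon^j\rho^{[j]}\Big|\,d\mu\le\varepsilon^{J+1}e^{CM^{5/2}}
\qquad\text{whenever }\varepsilon\le e^{-CM}. \tag{12}
$$

**Proof.** Fix $\gamma\in\Omega_M$ and $|\alpha_l|\le1$. Take $\pi^\pm=p^\pm$ on $\mathbb R$ and $\pi^\pm=1$ on the intervals $I_l$.

*Step 1: the kernel.* In (6), expand $K_n$ by (10) and $e^{-\varepsilon Q_\tau}$ by Taylor's formula. Apply case 1 of Lemma 2, and note that $w(\gamma_l(t))\le e^{4M}$. We obtain kernels $A^{[j]}$, independent of $n$ and $M$, with

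$$
\|A^{[j]}\|\le e^{CM}\quad(j\le J),\qquad
\Big\|A_n-\sum_{j\le J}\varepsilon^jA^{[j]}\Big\|\le\varepsilon^{J+1}e^{CM}. \tag{13}
$$

Here $A^{[0]}$ is given by (6) with $K^{[0]}$ and $U^0_x$.

*Step 2: the limit is close to a kernel of rank $CM^{3/2}$.* The columns of $A^{[0]}$ indexed by $I_1,\dots,I_k$ contribute rank at most $k$. For the other columns, (11) and Lemma 2 show that $y\mapsto A^{[0]}(\xi,y)$ is entire, with

$$
|A^{[0]}(\xi,y+i\eta)|\le e^{CM}\pi^+(\xi)\,e^{-3y+\eta^2}. \tag{14}
$$

Let $L\ge1$. Since $e^{-3y}\le e^{-|y|}p^-(y)$, setting the columns with $|y|>L$ to zero costs at most $e^{CM-L}$ in norm.

Split $[-L,L]$ into $\lceil\sqrt L\rceil$ intervals of length at most $2\sqrt L$. On each, replace $A^{[0]}(\xi,\cdot)$ by its Taylor polynomial of degree $d$ at the midpoint. By (14) and Cauchy's estimate on a circle of radius $2\sqrt L$, this costs at most $2^{-d}e^{CM+CL}$.

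Choose first $L$ and then $d$ as large multiples of $M$. The resulting kernel $F$ satisfies

$$
\|A^{[0]}-F\|\le\tfrac18,\qquad \|F\|\le e^{CM},\qquad
\operatorname{rank}F\le k+(d+1)\lceil\sqrt L\rceil\le CM^{3/2}.
$$

Proposition 1 therefore applies at $A^{[0]}$, with $\Gamma\le e^{CM^{5/2}}$.

*Step 3: the determinant.* For complex $\zeta$, let $A(\zeta)=\sum_{j\le J}\zeta^jA^{[j]}$. By (13), there is $C_1$ such that $\|A(\zeta)-A^{[0]}\|\le1/8$ on the disc $|\zeta|\le e^{-C_1M}$. On this disc, $D(A(\zeta))$ is holomorphic and bounded by $\Gamma$.

Its Taylor coefficients $d_0,\dots,d_J$ do not depend on $M$, and $d_j$ does not depend on the choice of $J\ge j$. Cauchy's estimates, (13) and the Lipschitz bound in Proposition 1 give, for $\varepsilon\le e^{-CM}$,

$$
|d_j|\le e^{CM^{5/2}},\qquad
\Big|D(A_n)-\sum_{j\le J}\varepsilon^jd_j\Big|\le\varepsilon^{J+1}e^{CM^{5/2}}.
$$

Integration over the torus $|\alpha_1|=\dots=|\alpha_k|=1$ gives the same bounds for the coefficients of $\alpha_1\cdots\alpha_k$.

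*Step 4: integration over the paths.* Expand the exponential in (7) and collect powers of $\varepsilon$. This defines $\rho^{[j]}$. It remains to check that

$$
\int_{\Omega_M}\Big(1+\sum_l\int_0^T\gamma_l^2\Big)^{J+1}d\mu\le e^{CM}.
$$

Write each path as $x+B$ with $B_0=0$. On $\Omega_M$ we have $x\ge-M$, and the weight of the path is $e^{-Tx}e^{-\int_0^TB}$. Integrating over $x\geq -M$ and averaging over $B$ gives the bound. ∎

### 3.5. Removing the cutoff: Proof of Theorem 1

Let $S_M=\Omega_{M+1}\setminus\Omega_M$. We first show that, for each $j$,

$$
\int_{S_M}|\rho^{[j]}|\,d\mu\le C_je^{-c_jM^3}. \tag{15}
$$

For $j=0$, let $n\to\infty$ in (12) and use Lemma 3.

Suppose that (15) holds for all indices below $j$. Let $c>0$ be a common decay constant for these bounds and Lemma 3. For large $M$, choose $n$ with

$$
\tfrac12e^{-cM^3/(j+1)}\le\varepsilon\le e^{-cM^3/(j+1)}.
$$

For this $n$, Lemma 3 applies at depth $M$, and (12) applies at depth $M+1$ with $J=j$. Solving for the last term of the expansion gives

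$$
\int_{S_M}|\rho^{[j]}|\,d\mu\le C\varepsilon^{-j}e^{-cM^3}+\varepsilon\,e^{CM^{5/2}}\le Ce^{-cM^3/(2j+2)}.
$$

This proves (15). In particular, every $\rho^{[j]}$ belongs to $L^1(\mu)$.

Now fix $J$ and take $M=\lceil b(\log n)^{1/3}\rceil$, with $b$ a large constant. By Lemma 3 and (15), the integrals of $\rho_n$ and $|\rho^{[0]}|,\dots,|\rho^{[J]}|$ over $\Omega_M^c$ are $O(\varepsilon^{J+1})$. On $\Omega_M$, apply (12) with $J+1$ in place of $J$:

$$
\int_{\Omega_M}\Big|\rho_n-\sum_{j\le J}\varepsilon^j\rho^{[j]}\Big|\,d\mu
\le\varepsilon^{J+1}\int|\rho^{[J+1]}|\,d\mu+\varepsilon^{J+2}e^{C(\log n)^{5/6}}
\le C\varepsilon^{J+1}.
$$

Thus $\mathbb P_n$ converges in total variation to $\rho^{[0]}\mu$. Convergence of the finite-dimensional distributions identifies this measure as $\mathbb P$. The expansion follows, with $\nu_j=\rho^{[j]}\mu$.

To see that $\nu_1\ne0$, we use [1, Theorem 2.1]. In our normalization it states that, for fixed $s$,

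$$
P\{\mathcal A^n_1(0)\le s\}=F_2(s)+\varepsilon\Big(\frac{s^2}{5}F_2'(s)-\frac3{10}F_2''(s)\Big)+O(\varepsilon^2), \tag{16}
$$

where $F_2$ is the unitary Tracy–Widom law. If the coefficient of $\varepsilon$ vanished identically, the density $F_2'$ would be a multiple of $e^{2s^3/9}$. This is impossible. ∎

**Remark.** The proof also gives a Fredholm determinant formula for the density of the top $k$ Airy paths with respect to $\mu$, namely $[\alpha_1\cdots\alpha_k]D(A^{[0]})$.

## 4. Arbitrary initial data

This section proves Theorem 2. The barrier now occupies an unbounded interval, so we need estimates that are uniform in $T$. Following [22, 25], we cut time at the origin. Constants in this section depend only on $s_0$.

### 4.1. Determinantal formula

Let $g$ be lower semicontinuous on $\mathbb R$, with $g(t)\ge s+t^2/2$. Put

$$
P_{n,T}=P\{\mathcal A^n_1<g\text{ on }[-T,T]\}.
$$

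Let $U_x^{+}$ and $U_x^{-}$ be the measures $U_x^\varepsilon$ for the barriers $g(t)$ and $g(-t)$ on $[0,T]$.

Apply the Karlin–McGregor and Andréief formulas to (4) on $[-T,T]$, as in Lemma 1 with $k=0$. Then use the Markov property at time $0$, the reversibility of $\mathbb W$, and (5). This gives

$$
P_{n,T}=\det\Big[\int\big(\phi_i(x)-U^-_x(\hat\phi_i)\big)\big(\phi_j(x)-U^+_x(\hat\phi_j)\big)\,dx\Big]_{0\le i,j<n}.
$$

On $\mathcal X=\mathbb R\times\{1,2\}$, define

$$
(m^+_\xi,m^-_\xi)=
\begin{cases}
(\delta_{(0,x)}-U_x^+,\ U^-_x), & \xi=(x,1),\\
(U_x^+,\ \delta_{(0,x)}), & \xi=(x,2).
\end{cases}
$$

The matrix entry above equals $\delta_{ij}-\int m^-_\xi(\hat\phi_i)\,m^+_\xi(\hat\phi_j)\,d\xi$. Hence $P_{n,T}=D(A_n)$, where now

$$
A_n(\xi,\xi')=\iint K_n(t+t';u,u')\,m^+_\xi(dt,du)\,m^-_{\xi'}(dt',du'). \tag{17}
$$

Let $A^{[0]}$ be the same kernel with $K^{[0]}$ in place of $K_n$, and with $\varepsilon=0$ in the hitting measures.

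### 4.2. Kernel difference: Proof of Theorem 2

For a signed measure $m$, put

$$
[m]=\int(1+t)^Cw(u)\,|m|(dt,du),
$$

with the exponent $C$ from (10) for $J=0$. Case 2 of Lemma 2 and the inequality $1-e^{-\varepsilon Q_\tau}\le\varepsilon Q_\tau$ give, for both barriers,

$$
[U_x^\varepsilon]\le[U_x^0]\le Ce^{-s}p^+(x),\qquad
[U_x^\varepsilon-U_x^0]\le C\varepsilon e^{-s}p^+(x).
$$

Also, $[\delta_{(0,x)}]=w(x)\le p^-(x)$.

Choose $(\pi^+,\pi^-)=(p^-,e^{-s}p^+)$ on the first copy of $\mathbb R$, and $(\pi^+,\pi^-)=(e^{-s}p^+,p^-)$ on the second. Then $Z=8e^{-s}$ and $[m_\xi^\pm]\le C\pi^\pm(\xi)$. Replace the three factors in (17) by their limits one at a time, and use (10). We find

$$
\|A_n\|+\|A^{[0]}\|\le Ce^{-s},\qquad \|A_n-A^{[0]}\|\le C\varepsilon e^{-s}.
$$

By (9),

$$
|P_{n,T}-D(A^{[0]})|\le C\varepsilon e^{-s},
$$

uniformly in $T$ and $g$. Letting $n\to\infty$ and using Theorem 1 shows that $D(A^{[0]})=P\{\mathcal A_1<g\text{ on }[-T,T]\}$.

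Finally, take $g(y)=s+\delta+y^2-h_0(y)$ with $\delta>0$. Let $T\uparrow\infty$ and then $\delta\downarrow0$. The two events decrease to $\{\mathfrak h_n\le s\}$ and $\{\mathfrak h\le s\}$, which proves the bound. For the narrow wedge we have $\mathfrak h_n=\mathcal A^n_1(0)$, and (16) shows that the order is attained. ∎

## 5. Hermite kernel asymptotics

We now prove Proposition 2. The midpoint condition (3) makes the integrand below an even function of $\omega$, so odd powers of $n^{-1/3}$ never appear.

### 5.1. A contour integral

Write

$$
\bar u=\frac{u+v}2,\qquad \vartheta=\frac2\omega\tanh\frac{\omega z}2.
$$

For $\operatorname{Re}z>0$, Mehler's formula reads

$$
e^{-zH}(u,v)=\Big(\frac{\omega}{4\pi\sinh\omega z}\Big)^{1/2}
\exp\Big\{\frac{z-\vartheta}{\omega^2}-(\bar u+\varepsilon\bar u^2)\vartheta-\frac{(u-v)^2}{4\vartheta}\Big\}. \tag{18}
$$

Multiply its eigenfunction expansion by

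$$
\frac{\omega}{2\sinh(\omega(z+t)/2)}=\omega\sum_{l\ge0}e^{-\omega(l+1/2)(z+t)},
$$

and integrate over one period of the line $z=6+i\zeta$. By (3), only the terms with $j+l+1=n$ survive. Therefore

$$
K_n(t;u,v)=\frac1{2\pi}\int_{-\pi/\omega}^{\pi/\omega}f_\varepsilon\,d\zeta,\qquad
f_\varepsilon=\frac{\omega\,e^{-zH}(u,v)}{2\sinh(\omega(z+t)/2)}. \tag{19}
$$

We regard $f_\varepsilon$ as a function of the real parameter $\varepsilon=\omega^2/4\ge0$. At zero it equals

$$
f_0=\frac{1}{(z+t)\sqrt{4\pi z}}\exp\Big\{\frac{z^3}{12}-\bar uz-\frac{(u-v)^2}{4z}\Big\}. \tag{20}
$$

Define

$$
K^{[j]}=\frac1{2\pi\,j!}\int_{\mathbb R}\partial_\varepsilon^jf_\varepsilon\big|_{\varepsilon=0}\,d\zeta .
$$

### 5.2. Bounds for the integrand

Let $\omega$ be small and $|\zeta|\le\pi/\omega$. Put $r=\operatorname{Re}\vartheta$ and $r_0=(2/\omega)\tanh3\omega=6+O(\omega^2)$. Then

$$
r-r_0=r_0\,\frac{1-\cos\omega\zeta}{\cosh6\omega+\cos\omega\zeta}\ge c\,\omega^2\zeta^2 .
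$$

Since $\operatorname{Re}(1/\vartheta)\ge0$, the real part of the exponent in (18) is at most

$$
\frac{6-r_0}{\omega^2}-r_0(\bar u+\varepsilon\bar u^2)-\frac{r-r_0}{\omega^2}\Big(1+\frac{\omega^2\bar u}2\Big)^2 .
$$

The prefactors in (18) and (19) are bounded, because $|\sinh x|\ge\sinh(\operatorname{Re}x)$. Consequently,

$$
|f_\varepsilon|\le Ce^{-r_0\bar u-c\zeta^2}\qquad\text{if }\bar u\ge-\omega^{-2}. \tag{21}
$$

Next let $|\zeta|\le1/\omega$, so that $|\omega z|\le2$. The functions

$$
\frac\vartheta z,\qquad \frac z\vartheta,\qquad \frac{z-\vartheta}{\omega^2z^3},\qquad \log\frac{\sinh\omega z}{\omega z}
$$

are analytic in $\omega^2z^2$ for $|\omega z|<\pi$.

The factor containing $t$ involves $\log(\sinh x/x)=\sum_{l\ge1}\log(1+x^2/\pi^2l^2)$ at $x=\omega(z+t)/2$. Its derivatives of positive order with respect to $x^2$ are bounded on the strip $|\operatorname{Im}x|\le1$. Hence, for $j\ge1$,

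$$
|\partial_\varepsilon^j\log f_\varepsilon|\le C(1+t+|\zeta|+|u|+|v|)^C .
$$

Combining this with (21), and absorbing the polynomial factors, gives for every $j\geq0$

$$
|\partial_\varepsilon^jf_\varepsilon|\le C(1+t)^C\,w(u)w(v)\,e^{-|\bar u|-c\zeta^2}. \tag{22}
$$

This holds for $|\zeta|\le1/\omega$ and $\bar u\ge-\omega^{-2}$. Both restrictions weaken as $\omega$ decreases. So (22) also holds at all smaller values of the parameter, and without restriction at $\varepsilon=0$. In particular, it gives the bound on $K^{[J]}$ in (10).

### 5.3. Proof of Proposition 2

Suppose first that $\bar u\ge-\omega^{-2}$. On $|\zeta|\le1/\omega$, apply Taylor's formula in $\varepsilon$ and bound the remainder by (22). The range $|\zeta|>1/\omega$ contributes at most

$$
Ce^{-c/\omega^2}(1+t)^Cw(u)w(v)
$$

to (19) and to each $K^{[j]}$, by (21) and (22). This proves (10) in this case.

Suppose next that $\bar u<-\omega^{-2}$. The Hermite functions are uniformly bounded and $E_j<0$ for $j<n$, so $|K_n|\le Cn$. On the other hand, $w(u)w(v)\ge e^{6/\omega^2}$. By (22), the bound for each $K^{[j]}$ carries the extra factor $e^{-|\bar u|}\le e^{-1/\omega^2}$. Thus every term in the remainder in (10) is separately small enough.

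It remains to prove (11). Replace $v$ by $v+i\eta$ in (20). For $z=6+i\zeta$, minimizing over the real number $u-v$ gives

$$
\operatorname{Re}\frac{(u-v-i\eta)^2}{z}\ge-\frac{\eta^2}6.
$$

The real part of the exponent in (20) is therefore at most

$$
18-\tfrac32\zeta^2-3(u+v)+\tfrac12\eta\zeta+\tfrac1{24}\eta^2 .
$$

Integration in $\zeta$ proves analyticity and (11). ∎

## Appendix: Proof of Lemma 3

We may assume that $M$ exceeds a large constant.

**One time.** We adapt the test vector argument of Ledoux and Rider [18]. By [12], the eigenvalues of $X(0)$ have the law of those of a symmetric tridiagonal matrix $Y$ with independent entries. The diagonal entries are standard normal, and $Y_{i,i+1}\sim\chi_{2(n-i)}/\sqrt2$. In particular,

$$
EY_{i,i+1}\ge\sqrt n-(i+1)/\sqrt n.
$$

Let $\ell=\lfloor aMn^{1/3}\rfloor$, where $a>0$ is small. Choose $k$ nonnegative tent-shaped unit vectors, supported on disjoint, nonadjacent intervals of length $\ell$ in $[1,2k\ell]$. Each such vector $v$ satisfies

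$$
2\sum v_iv_{i+1}\ge2-C\ell^{-2},\qquad \sum v_i^4\le C/\ell.
$$

For $a$ small and $M$ large, it follows that

$$
E\langle v,Yv\rangle\ge2\sqrt n-C\ell/\sqrt n-C\sqrt n/\ell^2\ge2\sqrt n-\tfrac14Mn^{-1/6}.
$$

The variable $\langle v,Yv\rangle$ is a $C\ell^{-1/2}$-Lipschitz function of independent standard normals. By Gaussian concentration, it falls $\frac14Mn^{-1/6}$ below its mean with probability at most $e^{-cM^3}$.

The $k$ vectors are orthogonal, and $Y$ has no matrix elements between them. The min–max principle now gives

$$
P\{\mathcal A^n_k(0)<-M/2\}\le ke^{-cM^3}. \tag{23}
$$

**A time interval.** The diffusion $\mathcal A^n$ is stationary and reversible. Write its $k$th equation on $[0,\delta]$ forwards and backwards in time, and subtract. The drifts cancel, leaving the Lyons–Zheng decomposition [20]

$$
2\big(\mathcal A_k^n(t)-\mathcal A_k^n(0)\big)=B_t-(\hat B_\delta-\hat B_{\delta-t}),
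$$

where $B$ and $\hat B$ are each Brownian motions of variance $2t$ started at zero. With $\delta=1/M$, we obtain

$$
P\{\sup_{t\le\delta}|\mathcal A_k^n(t)-\mathcal A_k^n(0)|>M/2\}\le Ce^{-cM^3}.
$$

Cover $[0,T]$ by $\lceil TM\rceil$ such intervals and use (23) at their left endpoints. ∎

## References

1. Bornemann, F. Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628.
2. Borodin, A., Corwin, I. and Remenik, D. (2015). Multiplicative functionals on ensembles of non-intersecting paths. *Ann. Inst. Henri Poincaré Probab. Stat.* **51**.
3. Borodin, A. and Soshnikov, A. (2003). Janossy densities. I. Determinantal ensembles. *J. Stat. Phys.* **113**.
4. Calvert, J., Hammond, A. and Hegde, M. (2023). Brownian structure in the KPZ fixed point. *Astérisque* **441**.
5. Choup, L. N. (2006). Edgeworth expansion of the largest eigenvalue distribution function of GUE and LUE. *Int. Math. Res. Not.*
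6. Corwin, I. and Hammond, A. (2014). Brownian Gibbs property for Airy line ensembles. *Invent. Math.* **195**.
7. Corwin, I., Quastel, J. and Remenik, D. (2013). Continuum statistics of the Airy₂ process. *Comm. Math. Phys.* **317**.
8. Dauvergne, D. (2024). Wiener densities for the Airy line ensemble. *Proc. Lond. Math. Soc.* **129**.
9. Dauvergne, D., Ortmann, J. and Virág, B. (2022). The directed landscape. *Acta Math.* **229**.
10. Dauvergne, D. and Virág, B. (2024). The directed landscape from Brownian motion. Preprint.
11. Dean, D. S., Le Doussal, P., Majumdar, S. N. and Schehr, G. (2016). Noninteracting fermions at finite temperature in a $d$-dimensional trap: Universal correlations. *Phys. Rev. A* **94**.
12. Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. *J. Math. Phys.* **43**.
13. Dyson, F. J. (1962). A Brownian-motion model for the eigenvalues of a random matrix. *J. Math. Phys.* **3**.
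14. El Karoui, N. (2006). A rate of convergence result for the largest eigenvalue of complex white Wishart matrices. *Ann. Probab.* **34**.
15. Ferrari, P. L. and Frings, R. (2011). Finite time corrections in KPZ growth models. *J. Stat. Phys.* **144**.
16. Johnstone, I. M. and Ma, Z. (2012). Fast approach to the Tracy–Widom law at the edge of GOE and GUE. *Ann. Appl. Probab.* **22**.
17. Landon, B. (2020). Edge scaling limit of Dyson Brownian motion at equilibrium for general $\beta\ge1$. Preprint.
18. Ledoux, M. and Rider, B. (2010). Small deviations for beta ensembles. *Electron. J. Probab.* **15**.
19. Liu, J., Mao, Q. and Zhang, L. Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles. arXiv:2609.39169.
20. Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158**.
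21. Ma, Z. (2012). Accuracy of the Tracy–Widom limits for the extreme eigenvalues in white Wishart matrices. *Bernoulli* **18** 322–359.
22. Matetski, K., Quastel, J. and Remenik, D. (2021). The KPZ fixed point. *Acta Math.* **227**.
23. Nguyen, G. B. and Remenik, D. (2017). Non-intersecting Brownian bridges and the Laguerre orthogonal ensemble. *Ann. Inst. Henri Poincaré Probab. Stat.* **53**.
24. Prähofer, M. and Spohn, H. (2002). Scale invariance of the PNG droplet and the Airy process. *J. Stat. Phys.* **108**.
25. Quastel, J. and Remenik, D. (2019). How flat is flat in random interface growth? *Trans. Amer. Math. Soc.* **371**.
26. Simon, B. (2005). *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc.
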